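\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\len}{length}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\gl{\lambda}
\def\gO{\Omega}
\def\pl{\partial}
\def\ol{\overline}
\def\sm{\setminus}
\def\cI{\mathcal I}
\def\cA{\mathcal A}

\title{Hamilton-Jacobi equations with large drift term:\\ general critical points and non-convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit, as $\ep\to0+$, of solutions of the Dirichlet problem for
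$\gl u-\ep^{-1}b\cdot Du+G(x,Du)=0$ in a planar domain, where $b=(H_{x_2},-H_{x_1})$.
Earlier convergence theorems allow one critical point of $H$, of restricted degeneracy,
and require some convexity of $G$.
For convex $G$ we prove convergence with no restriction on the degeneracy,
and we allow extrema, saddle connections and infinitely many critical points.
The limit solves a problem on a tree, with an additional constraint at the nodes.
We also remove the convexity hypothesis from the averaging theorem of Ishii and Kumagai,
which answers a question of theirs.
Finally, we show that convergence can fail when $H$ has just two critical points.

\textit{Key Words and Phrases.} Averaging, Hamilton-Jacobi equations, Large drift, Degenerate critical points, Non-convex Hamiltonians.

2020 \textit{Mathematics Subject Classification Numbers.} 35B25, 35F21, 49L25.
\end{abstract}

\section{Introduction}

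This paper is concerned with the limit, as $\ep\to0+$, of viscosity solutions of
\begin{equation}\label{epHJ}\tag{$\mathrm{HJ}^\ep$}
\begin{cases}
\gl u^\ep-\ep^{-1}\,b\cdot Du^\ep+G(x,Du^\ep)=0 &\text{in }\gO,\\
u^\ep=g^\ep &\text{on }\pl\gO .
\end{cases}
\end{equation}
Here $\gl>0$, the function $G$ is coercive in the gradient variable,
$b=(H_{x_2},-H_{x_1})$ for some $H:\R^2\to\R$, and the domain $\gO\subset\R^2$ is bounded by closed orbits of $b$.
The strong drift forces $u^\ep$ to be almost constant on the connected components of the level sets of $H$.
One therefore expects a limit defined on the graph obtained by collapsing each component to a point.
The difficulty lies at the nodes of this graph, which come from the critical points of $H$.

For linear second-order equations, averaging of this kind goes back to Freidlin and Wentzell \cite{FW},
and a pde approach is due to Ishii and Souganidis \cite{IS}.
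Kumagai treated \eqref{epHJ} for convex $G$, under assumptions that exclude boundary layers.
In his work $\gO$ contains exactly one critical point $z$.
It is a non-degenerate saddle in \cite{K1}, and in \cite{K2} it is a saddle near which
\begin{equation}\label{old-H}
|D^2H(x)|\le C|x-z|^m,\qquad |DH(x)|\ge c|x-z|^n,\qquad m\ge0,\quad n<m+2 .
\end{equation}
The strongest result known to us is that of Ishii and Kumagai \cite{IK}.
They keep the single critical point and \eqref{old-H}, and they interpret the boundary condition in the viscosity sense.
They allow $G$ to be non-convex and uniformly continuous in $p$, provided that
\begin{equation}\label{old-G}
q\mapsto G(x,qDH(x))\ \text{ is convex for $x$ near the level set of $z$.}
\end{equation}
They leave open, in \cite[Section 2]{IK}, whether \eqref{old-G} is needed.

Our main result, Theorem \ref{main}, contains these convergence theorems and extends them in two directions.

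For convex $G$, condition \eqref{old-H} is dropped and nothing replaces it.
Moreover, the critical set may be any totally disconnected set,
as long as each critical point $z$ is alone in its level component, or $DH$ is open at $z$, or $G(z,\cdot)$ is minimal at $0$.
This covers every Morse function and every isolated critical point of non-zero index, however flat.
The limit is the largest subsolution of the averaged problem that satisfies
\begin{equation}\label{node}
\gl u(z)+G(z,0)\le0\quad\text{at every critical point }z .
\end{equation}
In the earlier works, \eqref{node} follows from the equations on the edges (see \cite[Lemma 3.10]{K2}).
In the presence of saddle connections it does not, and it changes the limit (Example \ref{circles}).
It then acts like a flux limiter in the theory of Imbert and Monneau \cite{IM}.

For non-convex $G$, we show that \eqref{old-G} is not needed.
In this case we also replace \eqref{old-H} by a weaker condition on the length of level curves,
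which holds at every real-analytic saddle.
Extrema and saddle connections are not treated for non-convex $G$.

Some hypothesis on the critical points cannot be avoided.
Theorem \ref{counter} gives a convex $G$ and a Hamiltonian with exactly two critical points for which $u^\ep$ has no limit.

The proofs in \cite{K2,IK} use \eqref{old-H} to estimate periods and lengths of orbits near $z$.
For compactness we rely instead on the conservation of area.
It makes the period integrable, and it gives an exit time from small sets that does not depend on $\ep$.
Together with the isoperimetric inequality, it also controls subsolutions on an infinite tree.
The exit estimate adapts the volume-growth argument used for the G-equation in \cite{CNS,BIN}.
To do without \eqref{old-G}, we continue a subsolution linearly towards a node,
starting from a level beyond which the period is never much smaller.
On the edges we use Evans' perturbed test functions \cite{E}, as in \cite{K1,K2,IK}, and at $\pl\gO$ we follow \cite{IK}.

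Section 2 contains the assumptions and the results.
Section 3 studies the limiting problem, and Section 4 proves Theorem \ref{main}.
The counterexample is constructed in Section 5.

\subsection*{Notation}
$B_r(x)$ is the open disc of radius $r$ about $x$, $|E|$ is the Lebesgue measure of $E$, and $dl$ is arc length.
The upper and lower semicontinuous envelopes of $u$ are $u^*$ and $u_*$.
The letters $c,C$ denote positive constants that may change from line to line.

\section{Preliminaries and Main result}

\subsection{The Hamiltonian and the domain}

The following conditions are always in force.
\begin{itemize}
\item[(H1)] $H\in C^2(\R^2)$, and $\gO$ is a bounded connected open set of class $C^1$.
On each component $\pl_j\gO$ of $\pl\gO$, the function $H$ is constant and $DH\neq0$.
\item[(H2)] The compact set $Z=\{x\in\gO\mid DH(x)=0\}$ is totally disconnected.
\end{itemize}
After changing $H$ away from $\ol\gO$, we may suppose that it has compact support.
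The flow $X(t,x)$ of $b$ is then global and $C^1$, and it preserves area, $H$ and $\gO$.

For $x\in\ol\gO$, let $[x]$ be the connected component of $\{y\in\ol\gO\mid H(y)=H(x)\}$ containing $x$.
A \emph{loop} is a non-constant periodic orbit in $\ol\gO$.
The loops are exactly the sets $[x]$ that do not meet $Z$.
Let $R$ be their union, and put
\[
S=\ol\gO\sm R=\bigcup_{z\in Z}[z].
\]
The flow of $DH/|DH|^2$ carries a loop onto the neighbouring loops.
Hence $R$ is open in $\ol\gO$, and $S$ is a compact subset of $\gO$.

Let $\gO_i$, $i\in\cI$, be the components of $R$; there are at most countably many.
The loops in $\gO_i$ form a connected one-dimensional manifold on which $H$ is locally injective, and hence injective.
Thus, for each $h$ in the interval $J_i=H(\gO_i)$, there is exactly one loop $c_i(h)\subset\gO_i$ on which $H=h$.
An endpoint of $J_i$ belongs to $J_i$ precisely when it corresponds to a component of $\pl\gO$.
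The $J_i$ are the edges of the graph, and the sets $[z]$, $z\in Z$, are its nodes.

We denote the length, the period and the invariant probability measure of $c_i(h)$ by
\[
L_i(h)=\int_{c_i(h)}dl,\qquad T_i(h)=\int_{c_i(h)}\frac{dl}{|DH|},\qquad
d\mu_{i,h}=\frac{dl}{T_i(h)|DH|}.
\]
They depend continuously on $h\in J_i$. By the coarea formula,
\begin{equation}\label{coarea}
\int_E T_i\,dh=|\{x\in\gO_i\mid H(x)\in E\}|\quad\text{for Borel sets }E\subset J_i .
\end{equation}

\subsection{The critical points}

We call a critical point $z\in Z$
\begin{itemize}
\item \emph{solitary} if $[z]\cap Z=\{z\}$;
\item \emph{open} if $DH(B_r(z))$ is a neighbourhood of $0$ for every $r>0$;
\item \emph{tame} if $[z]\ne\{z\}$ and $\omega_z(r)\to0$ as $r\to0+$, where
\[
\omega_z(r)=\sup\{\len(\gamma\cap B_r(z))\mid \gamma\text{ is a loop}\}.
\]
\end{itemize}

\begin{exam}
By degree theory, an isolated zero of $DH$ with non-zero index is open.
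In particular, every non-degenerate critical point is open.
\end{exam}

\begin{exam}\label{ex-old}
If $[z]\neq\{z\}$ and \eqref{old-H} holds, then $z$ is tame. This is the estimate of \cite[Lemma 3.4]{K2}.
Indeed, $|\diver(DH/|DH|)|\le C|x-z|^{m-n}$ is integrable near $z$.
The divergence theorem on the part of $B_r(z)$ enclosed by a loop then gives $\omega_z(r)\le2\pi r+Cr^{m-n+2}$.
\end{exam}

\begin{exam}
Let $z$ be an isolated critical point with $[z]\ne\{z\}$, and let $H$ be real-analytic near $z$. Then $z$ is tame.
To see this, intersect the level sets of $H$ with lines, inside a fixed small closed disc about $z$.
These intersections form a globally subanalytic family, so they have a bounded number of components \cite{DM}.
Crofton's formula gives $\omega_z(r)\le Cr$.
The double well $H=x_1^2-x_2^4+x_2^6$ is an example.
It violates \eqref{old-H} at the origin, where one would need $m=0$ and $n\ge3$.
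\end{exam}

\subsection{The Hamilton-Jacobi equation}

We always assume the following.
\begin{itemize}
\item[(G1)] $G\in C(\ol\gO\times\R^2)$, $g^\ep,g\in C(\pl\gO)$, and $g^\ep\to g$ uniformly as $\ep\to0+$.
\item[(G2)] There are $\nu,M>0$ such that $G(x,p)\ge\nu|p|-M$ on $\ol\gO\times\R^2$.
\end{itemize}
The main theorem requires, in addition, one of two conditions.
\begin{itemize}
\item[(A)] $G$ is convex in $p$. Moreover, for each $z$ in a dense subset of $Z$,
either $z$ is solitary, or $z$ is open, or $G(z,0)=\min_pG(z,p)$.
\item[(B)] Every $z\in Z$ is solitary and tame, and for all $x,y\in\ol\gO$ and $p,p'\in\R^2$,
\begin{equation}\label{growth}
|G(x,p)-G(y,p')|\le C(1+|p-p'|+|x-y||p|).
\end{equation}
\end{itemize}

As in \cite{IK}, a \emph{solution} of \eqref{epHJ} is a bounded function $u$ on $\ol\gO$ such that
$u^*$ is a viscosity subsolution and $u_*$ is a viscosity supersolution.
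At a boundary point, the subsolution inequality is required only if $u^*>g^\ep$ there,
and the supersolution inequality only if $u_*<g^\ep$.
Solutions exist by Perron's method \cite[Section 2]{IK}, but they need not be unique or continuous.
Testing with constants shows that
$|u|\le\max\{\gl^{-1}\|G(\cdot,0)\|_\infty,\|g^\ep\|_\infty\}$.
For each small $\ep$ we fix an arbitrary solution $u^\ep$.

\subsection{Main result}

For $h\in J_i$ and $q\in\R$, set
\[
\ol G_i(h,q)=\int G(x,qDH(x))\,d\mu_{i,h}(x).
\]
This function is continuous, and (G2) gives
\begin{equation}\label{coercive}
\ol G_i(h,q)\ge\frac{\nu L_i(h)}{T_i(h)}|q|-M .
\end{equation}
Let $\cA$ be the set of $w\in C(\ol\gO)\cap W^{1,1}(\gO)$ that are constant on every $[x]$.
For such $w$ we write $w=w_i\circ H$ on $\gO_i$.
We call $w\in\cA$ a \emph{subsolution of the limiting problem} if
\begin{itemize}
\item[(S1)] $\gl w_i+\ol G_i(h,w_i')\le0$ in $\inte J_i$ in the viscosity sense, for all $i\in\cI$;
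\item[(S2)] $\gl w(z)+G(z,0)\le0$ for all $z\in Z$;
\item[(S3)] $w\le\min_{\pl_j\gO}g$ on $\pl_j\gO$, for all $j$.
\end{itemize}

\begin{thm}\label{main}
Assume \emph{(H1), (H2), (G1), (G2)}, and either \emph{(A)} or \emph{(B)}.
Then the limiting problem has a largest subsolution $u$, and, as $\ep\to0+$,
\[
u^\ep\to u\quad\text{locally uniformly in }\gO .
\]
Each $u_i$ is a viscosity solution of
\begin{equation}\label{limHJ}\tag{$\mathrm{HJ}_i$}
\gl u_i+\ol G_i(h,u_i')=0\quad\text{in }\inte J_i .
\end{equation}
At an endpoint of $J_i$ that corresponds to $\pl_j\gO$, it takes the value $\min_{\pl_j\gO}g$ in the viscosity sense.
\end{thm}

\begin{thm}\label{counter}
For every integer $m\ge1$ there are $H\in C^{2m}(\R^2)$, an annulus $\gO$ and a function $G$ with the following properties.
Conditions \emph{(H1), (H2), (G1), (G2)} and \eqref{growth} hold with $g^\ep=g=1$, and $G$ is convex in $p$.
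The set $Z$ consists of two points $z,z'$, and $[z]=[z']$.
For $\gl=1$ and any choice of solutions $u^\ep$,
\[
\liminf_{\ep\to0+}u^\ep(x)<\limsup_{\ep\to0+}u^\ep(x)\quad\text{for all $x$ in a neighbourhood of }[z].
\]
\end{thm}

Remark \ref{recover} explains how the theorems of \cite{K1,K2,IK} follow from Theorem \ref{main}.
The next example shows that (S2) cannot be left out.

\begin{exam}\label{circles}
Take $H=(|x|^2-1)^2-4x_1^2$, $\gO=\{H<2\}$, $G=|p|-x_2$, $\gl=1$ and $g=0$.
The critical points are three extrema on the $x_1$-axis and the saddles $(0,\pm1)$, where the two circles forming $\{H=0\}$ cross.
All five are non-degenerate, so (A) holds.
Every loop encloses an extremum, so it meets the $x_1$-axis and is symmetric about it.
Hence $\ol G_i(h,q)=L_i(h)|q|/T_i(h)$, and the largest function satisfying (S1) and (S3) is $0$.
But (S2) at $(0,-1)$ shows that $\lim u^\ep\le-1$ on both circles.
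\end{exam}

\section{The limiting problem}

\subsection{The loops and the set $S$}

\begin{lem}\label{S}
\emph{(i)} The sets $H(S)\subset\R$ and $S\sm Z\subset\R^2$ are null, $\gO\sm Z$ is connected, and $R$ is dense in $\ol\gO$.

\emph{(ii)} Every invariant probability measure on $S$ is concentrated on $Z$.

\emph{(iii)} Let $x_k\in R$ and $x_k\to x\in S$.
Then every weak limit point of the invariant measures of the loops $[x_k]$ is concentrated on $[x]\cap Z$.
\end{lem}

\begin{proof}
(i) The set $H(S)=H(Z)$ is null by Sard's theorem, and so $S\sm Z$ is null by the coarea formula.
A compact totally disconnected set has empty interior and does not separate a planar domain \cite[Chapter IV]{HW}.
This gives the other two claims.

(ii) By Poincar\'e's theorem, almost every point is recurrent.
Near a point $x\notin Z$, the level set through $x$ is a single arc of the orbit of $x$.
So a recurrent point outside $Z$ is periodic, and does not belong to $S$.

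(iii) Along a subsequence the loops converge in the Hausdorff distance.
The limit is connected, contains $x$ and lies in a level set, so it lies in $[x]$.
The limit measure is invariant and supported there, and (ii) applies.
\end{proof}

The following standard fact from ergodic theory supplies all our correctors.
It takes the place of \cite[Lemma 4.4]{K2}.

\begin{lem}\label{corrector}
Let $F\subset\ol\gO$ be compact and invariant, and let $f\in C(F)$.
If $\int f\,d\mu<0$ for every invariant probability measure $\mu$ on $F$,
then there is $\psi\in C^1(\R^2)$ such that $-b\cdot D\psi+f<0$ on $F$.
The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
The invariant probability measures form a compact set.
After increasing $f$ slightly, we may therefore assume that $f\in C^1(\R^2)$.
There is $n$ such that $n^{-1}\int_0^nf(X(t,x))\,dt<0$ for all $x\in F$,
since otherwise a limit of empirical measures would contradict the hypothesis.
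Put $\psi(x)=-\int_0^n(1-t/n)f(X(t,x))\,dt$.
Integration by parts gives $-b\cdot D\psi+f=n^{-1}\int_0^nf(X(t,\cdot))\,dt$.
For the last claim, change the signs of $f$ and $\psi$.
\end{proof}

We now recover a function from its derivatives along the edges.
Let $D_i(h)$ be the bounded component of $\R^2\sm c_i(h)$.
Put $\iota_i=1$ if $DH$ points into $D_i(h)$ along $c_i(h)$, and $\iota_i=-1$ otherwise.
This sign does not depend on $h$, and a point $x\in\gO_i$ lies in $D_i(h)$ if and only if $\iota_i(H(x)-h)>0$.
For a family $q=(q_i)$ of Borel functions $q_i:J_i\to\R$, define
\[
W[q](x)=\sum_{i\in\cI}\iota_i\int_{J_i}q_i(h)\,\mathbf 1_{D_i(h)}(x)\,dh\qquad\text{for }x\in\ol\gO .
\]
We call $q$ \emph{finite} if each $q_i$ is bounded with compact support in $J_i$, and all but finitely many $q_i$ vanish.
In that case the $i$-th term is locally constant outside the compact set $\gO_i\cap H^{-1}(\supp q_i)$.
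On $\gO_i$ it is a primitive of $q_i$ composed with $H$.
So, for finite $q$, the function $W[q]$ belongs to $\cA$, is locally constant near $S$, and satisfies $W[q]_i'=q_i$ a.e.

\begin{lem}\label{tree}
\emph{(i)} If $|q_i|\le K(T_i/L_i)\mathbf 1_{E_i}$ a.e.\ for some Borel sets $E_i\subset J_i$, then
\[
\sup_{\ol\gO}|W[q]|\le K\Big(\frac1\pi\sum_i\int_{E_i}T_i\,dh\Big)^{1/2}.
\]
\emph{(ii)} Let $w\in C(\gO\sm Z)\cap W^{1,1}_{\rm loc}(\gO\sm Z)$.
Suppose that, for every $i$, we have $w=w_i\circ H$ on $\gO_i\cap\gO$,
where $w_i$ is locally Lipschitz and $|w_i'|\le KT_i/L_i$ a.e.
Then $w$ extends to an element of $\cA$, which differs from $W[(w_i')]$ by a constant.
\end{lem}

\begin{proof}
(i) Let $a_i(h)=|D_i(h)|$.
Then $a_i$ is strictly monotone and $|a_i'|=T_i$ by \eqref{coarea}.
The isoperimetric inequality gives $L_i\ge2\sqrt{\pi a_i}$.
Fix $x$. Distinct loops are disjoint, so the loops enclosing $x$ are nested and enclose different areas.
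Hence the sets $A_i=\{a_i(h)\mid h\in E_i,\ x\in D_i(h)\}$ are pairwise disjoint.
Their total measure is at most $V=\sum_i\int_{E_i}T_i\,dh$. Therefore
\[
|W[q](x)|\le K\int_{\bigcup_iA_i}\frac{da}{2\sqrt{\pi a}}\le K\int_0^V\frac{da}{2\sqrt{\pi a}}=K\sqrt{V/\pi}.
\]

(ii) Exhaust $\cI$ by finite sets and each $J_i$ by compact intervals.
Let $q^k$ be the corresponding finite truncations of $(w_i')$.
Since $\sum_i\int_{J_i}T_i\,dh\le|\gO|$, part (i) shows that $W[q^k]$ converges uniformly to $W=W[(w_i')]$.
Also,
\[
\int_R|Dw|\,dx=\sum_i\int_{J_i}|w_i'|L_i\,dh\le K|\gO| ,
\]
so that $DW[q^k]\to\mathbf 1_RDw$ in $L^1(\gO)$. Thus $W\in\cA$.
By Lemma \ref{S}(i), $DW=Dw$ a.e.\ in the connected open set $\gO\sm Z$, and $w-W$ is constant there.
\end{proof}

By \eqref{coercive}, uniformly bounded continuous functions $w_i$ satisfying (S1) are locally Lipschitz.
At each point of differentiability they satisfy the inequality in (S1), and hence
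\begin{equation}\label{slope}
|w_i'|\le KT_i/L_i,\qquad K=\nu^{-1}\big(M+\gl\sup\nolimits_k\|w_k\|_\infty\big).
\end{equation}

\subsection{The Hamiltonians $\ol G_i$ near a node}

We begin with the convex case.

\begin{lem}\label{minorant}
Let $G$ be convex in $p$, and let $z\in\gO$ and $\eta>0$.
There are $\chi\in C^\infty(\R^2)$ and $\beta\in C(\R^2)$ such that, with $\alpha=(\chi_{x_2},-\chi_{x_1})$,
\begin{equation}\label{minor}
G(x,p)\ge\beta(x)-\alpha(x)\cdot p\quad\text{on }\ol\gO\times\R^2 .
\end{equation}
Near $z$, the field $\alpha$ is constant and $\beta=G(z,0)-\eta$.
If $G(z,0)=\min_pG(z,p)$, one can take $\alpha=0$.
Furthermore, $\ol G_i(h,q)\ge\int\beta\,d\mu_{i,h}$ for all $i$, $h$ and $q$.
\end{lem}

\begin{proof}
Let $-\xi_0$ be a subgradient of $G(z,\cdot)$ at $0$, with $\xi_0=0$ if $0$ is a minimum point.
Choose $\theta\in(0,1)$ and $\delta\in(0,\theta\nu/4)$ such that $\theta(|G(z,0)|+M)+\delta\le\eta$.
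For $x$ in a small disc $B_r(z)\subset\gO$, the convex function $p\mapsto G(x,p)-G(z,0)+\xi_0\cdot p$
is at least $-\delta$ for $|p|\le1$, and at most $\delta$ at $p=0$.
By convexity along rays, it is at least $-\delta-2\delta|p|$ for all $p$.
Add this bound and (G2) with weights $1-\theta$ and $\theta$.
With $\xi=(1-\theta)\xi_0$ and $\kappa=\theta\nu/2$, we obtain
\begin{equation}\label{minor1}
G(x,p)\ge G(z,0)-\eta-\xi\cdot p+\kappa|p|\quad\text{for }x\in B_r(z).
\end{equation}

Choose $\zeta\in C_c^\infty(B_r(z);[0,1])$, equal to $1$ near $z$, with $|\xi||x-z||D\zeta(x)|\le\kappa$.
A slowly varying function of $\log|x-z|$ will do. Put
\[
\chi=\zeta\,\big(\xi_1(x_2-z_2)-\xi_2(x_1-z_1)\big),\qquad \beta=\zeta\,(G(z,0)-\eta)-(1-\zeta)M .
\]
Then $|\alpha-\zeta\xi|\le\kappa$.
Adding \eqref{minor1} and (G2) with weights $\zeta$ and $1-\zeta$ gives
$G\ge\beta-\zeta\xi\cdot p+\kappa|p|$, which implies \eqref{minor}.
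The last claim holds because $\alpha\cdot DH=-b\cdot D\chi$ has mean zero on every loop.
\end{proof}

In the non-convex case we separate the part of a loop that is far from the critical point.
For a Lipschitz function $\zeta:\R^2\to[0,1]$, put
\[
F_i^\zeta(h,q)=\int_{c_i(h)}\zeta\,\frac{G(x,qDH)+M}{|DH|}\,dl\ \ge0 .
\]

\begin{lem}\label{split}
Assume \emph{(B)}, and let $z\in Z$ and $K,\eta>0$.
There are a Lipschitz function $\zeta:\R^2\to[0,1]$ vanishing near $z$ and a neighbourhood $V$ of $[z]$ such that
\[
\Big|\ol G_i(h,q)-G(z,0)-\frac{F_i^\zeta(h,q)}{T_i(h)}\Big|\le\eta
\]
whenever $c_i(h)$ meets $V$ and $|q|\le KT_i(h)$.
\end{lem}

\begin{proof}
By \eqref{growth}, $|G(x,p)|\le C(1+|p|)$.
Since $G$ is continuous, there is $C_\eta$ such that
$|G(x,p)-G(z,0)|\le\eta/3+C_\eta|p|$ for all $p$ and all $x\in B_r(z)$, if $r$ is small.
As $z$ is tame, we may also require $C_\eta K\omega_z(r)\le\eta/3$.
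Let $\zeta$ vanish near $z$ and equal $1$ outside $B_r(z)$.
The quantity to be estimated is the absolute value of
\[
\int(1-\zeta)\big(G(x,qDH)-G(z,0)\big)\,d\mu_{i,h}-(M+G(z,0))\int\zeta\,d\mu_{i,h}.
\]
The first integral is bounded in absolute value by $\eta/3+C_\eta|q|\omega_z(r)/T_i(h)\le2\eta/3$.
As $z$ is solitary, Lemma \ref{S}(iii) shows that $\int\zeta\,d\mu_{i,h}$ is arbitrarily small if $V$ is small enough.
\end{proof}

\begin{lem}\label{end}
Assume \emph{(B)}, and let $a\notin J_i$ be an endpoint of $J_i$.
There is $z\in Z$ for which the following hold as $J_i\ni h\to a$.

\emph{(i)} The loops $c_i(h)$ eventually lie in any given neighbourhood of $[z]$.

\emph{(ii)} $\liminf L_i(h)>0$, $T_i(h)\to\infty$, and $\ol G_i(h,q)\to G(z,0)$ locally uniformly in $q$.

\emph{(iii)} If $\zeta:\R^2\to[0,1]$ is Lipschitz and vanishes near $z$, then, for all $h,h'$ close to $a$ and all $q\in\R$,
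\[
|F_i^\zeta(h,q)-F_i^\zeta(h',q)|\le C_\zeta(1+|h-h'||q|).
\]
\end{lem}

\begin{proof}
(i) The closures of the sets $\gO_i\cap\{|H-a|<\delta\}$ decrease, as $\delta\to0+$, to a connected compact subset of $\{H=a\}$.
This subset does not meet $R$, because $\gO_i$ is closed in $R$ and $a\notin J_i$. So it lies in some $[z]$.

(ii) The discs $D_i(h)$ are strictly nested.
If $\liminf L_i(h)=0$, they shrink to a point of $[z]$ that belongs to all of them.
The connected set $[z]$ meets no loop, so it also lies in all of them. This contradicts $[z]\ne\{z\}$.
Next, $\mu_{i,h}$ tends to the Dirac mass at $z$, by Lemma \ref{S}(iii).
This gives the limit of $\ol G_i$, and also $L_i/T_i=\int|DH|\,d\mu_{i,h}\to0$.

(iii) Let $N\subset\gO\sm Z$ be a compact neighbourhood of $[z]\cap\supp\zeta$.
The lengths of the sets $c_i(h)\cap N$ are bounded, since $N$ is covered by finitely many charts in which the level sets are parallel segments.
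The flow of $DH/|DH|^2$ over the time $h'-h$ gives a $C^1$ diffeomorphism $\Pi$ of $c_i(h)$ onto $c_i(h')$.
Let $h,h'$ be close to $a$. If $x$ or $\Pi(x)$ lies in $\supp\zeta$, then by (i) the flow line between them stays in $N$. Hence
\[
|\Pi(x)-x|+|D\Pi(x)-I|\le C|h-h'| .
\]
Change variables by $\Pi$ in $F_i^\zeta(h',q)$.
By \eqref{growth}, the new integrand differs from that of $F_i^\zeta(h,q)$ by at most $C(1+|h-h'||q|)$ on $c_i(h)\cap N$.
Both integrands vanish elsewhere.
\end{proof}

\subsection{Properties of subsolutions}

\begin{lem}\label{solitary}
Assume that $G$ is convex in $p$ or that \emph{(B)} holds.
If $w\in\cA$ satisfies \emph{(S1)} and $z\in Z$ is solitary, then $\gl w(z)+G(z,0)\le0$.
\end{lem}

\begin{proof}
Take $x=z$ in the convex case, and any $x\in[z]\sm\{z\}$ in case (B).
Since $R$ is dense, there are points $x_k\in c_{i_k}(h_k)$ tending to $x$ such that $q_k=w_{i_k}'(h_k)$ exists. Then
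\[
\gl w(x_k)+\ol G_{i_k}(h_k,q_k)\le0,\qquad w(x_k)\to w(z).
\]
It suffices to show that $\liminf\ol G_{i_k}(h_k,q_k)\ge G(z,0)$.
In the convex case this follows from Lemmas \ref{minorant} and \ref{S}(iii).
In case (B), the lengths $L_{i_k}(h_k)$ are bounded below, because $b(x)\neq0$.
So $|q_k|\le CT_{i_k}(h_k)$ by \eqref{slope}, and we use Lemma \ref{split} together with $F_i^\zeta\ge0$.
\end{proof}

The next lemma is the step that makes \eqref{old-G} unnecessary.

\begin{lem}\label{continue}
Assume \emph{(B)}. Let $w$ be a subsolution of the limiting problem, let $a\notin J_i$ be an endpoint of $J_i$, and let $\eta>0$.
There are $\hat h\in J_i$, arbitrarily close to $a$, and $\check h$ strictly between $a$ and $\hat h$,
such that $\hat q=w_i'(\hat h)$ exists and
\begin{align}
&|\hat q|\,|\hat h-a|\le\eta,\label{c1}\\
&\gl w_i(h)+\ol G_i(h,\hat q)\le\eta\quad\text{for all $h\in J_i$ between $a$ and $\hat h$},\label{c2}\\
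&\gl w_i(\check h)+\ol G_i(\check h,q)\le\eta\quad\text{for all }|q|\le|\hat q|.\label{c3}
\end{align}
\end{lem}

\begin{proof}
We treat $a=\inf J_i$, the other case being symmetric, and we omit the index of $T_i$, $\ol G_i$ and $F_i^\zeta$.
Let $z$ be as in Lemma \ref{end}. Then $w_i(h)\to w(z)$ as $h\to a$.
By \eqref{slope} and Lemma \ref{end}(ii), $|w_i'|\le K_1T$ near $a$ for some $K_1$.
Let $\theta\in(0,1)$. Take $\zeta$ from Lemma \ref{split} with the constants $2K_1$ and $\theta$, and write $F=F^\zeta$.

Let $\delta>0$ be small.
Since $T(h)\to\infty$ as $h\to a$, the function $T$ attains a minimum on $(a,a+\delta]$.
So we can choose a point $\hat h\in(a,a+\delta)$ of differentiability of $w_i$ such that
\begin{equation}\label{record}
T(\hat h)\le(1+\theta)T(h)\quad\text{for all }h\in(a,a+\delta].
\end{equation}
In particular, $|\hat q|\le2K_1T(h)$ on this interval.
Thus $|\hat q|(\hat h-a)\le2K_1\int_a^{a+\delta}T\,dh$, which gives \eqref{c1} for small $\delta$, by \eqref{coarea}.

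Let $h\in(a,\hat h]$. For small $\delta$, Lemma \ref{end} yields
\[
F(h,\hat q)\le F(\hat h,\hat q)+C_\zeta\big(1+\delta K_1T(\hat h)\big)\le F(\hat h,\hat q)+\theta T(\hat h).
\]
Put $P=F(\hat h,\hat q)/T(\hat h)$. By Lemma \ref{split} at $\hat h$ and (S1),
\[
0\le P\le-\gl w_i(\hat h)-G(z,0)+\theta .
\]
By Lemma \ref{split} at $h$ and \eqref{record},
\[
\ol G(h,\hat q)\le G(z,0)+\theta+(1+\theta)(P+\theta)\le-\gl w_i(\hat h)+C\theta ,
\]
where $C$ depends only on $\gl\|w\|_\infty$ and $G(z,0)$.
Choosing first $\theta$ and then $\delta$ small, we get \eqref{c2}.

Now $\hat q$ is fixed. By Lemma \ref{end}(ii) and (S2), inequality \eqref{c3} holds for every $\check h$ close enough to $a$.
\end{proof}

\begin{prop}\label{flat}
Assume that $G$ is convex in $p$ or that \emph{(B)} holds.
Every subsolution $w$ of the limiting problem is a uniform limit of subsolutions that are locally constant near $S$.
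\end{prop}

\begin{proof}
Fix $\eta>0$. Let $N$ be the union of $\pl\gO$ and the loops $c_i(h)$ with $\gl w_i(h)+\ol G_i(h,0)\ge\eta$.
This set is closed in $R$. By (S2) and Lemma \ref{S}(iii), it has no limit point in $S$. So it is a compact subset of $R$.

Choose a finite set $\cI'\subset\cI$ and compact intervals $E_i\subset J_i$, $i\in\cI'$,
such that the sets $\gO_i\cap H^{-1}(E_i)$ cover $N$. Put $E_i=\emptyset$ for $i\notin\cI'$. Then
\begin{equation}\label{outside}
\gl w_i(h)+\ol G_i(h,0)<\eta\quad\text{for all }i\in\cI,\ h\in J_i\sm E_i .
\end{equation}
By Lemma \ref{tree}, $w=c_0+W[(w_i')]$ for some $c_0\in\R$.
After enlarging $\cI'$ and the $E_i$, the same lemma gives
$|w-c_0-W[(w_i'\mathbf 1_{E_i})]|\le\eta$, and this remains true under any further enlargement.

We define a finite family $q$ such that $\tilde w=c_0+W[q]$ satisfies $|\tilde w-w|\le2\eta$ and, in the viscosity sense,
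\begin{equation}\label{approx}
\gl w_i(h)+\ol G_i(h,\tilde w_i')\le\eta\quad\text{in }\inte J_i,\ \text{ for all }i\in\cI .
\end{equation}

If $G$ is convex, take $q_i=w_i'\mathbf 1_{E_i}$.
Then \eqref{approx} holds a.e., by (S1) and \eqref{outside}.
It holds in the viscosity sense because $\ol G_i$ is convex in $q$.

In case (B), apply Lemma \ref{continue} at each endpoint $a\notin J_i$ of each $J_i$, $i\in\cI'$,
with $\eta/(2\#\cI')$ in place of $\eta$ and with $\hat h$ between $a$ and $E_i$.
Enlarge $E_i$ up to $\hat h$.
Put $q_i=w_i'$ on $E_i$, $q_i=\hat q$ between $\check h$ and $\hat h$, and $q_i=0$ elsewhere.
By \eqref{c1}, $|\tilde w-w|\le2\eta$.
Away from the points $\hat h$ and $\check h$, inequality \eqref{approx} follows from (S1), \eqref{c2} and \eqref{outside}.
At $\hat h$, the function $\tilde w_i$ is differentiable with derivative $\hat q=w_i'(\hat h)$, and (S1) applies.
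At $\check h$, its superdifferential lies in $[-|\hat q|,|\hat q|]$, and \eqref{c3} applies.

In both cases, $\tilde w-2\eta-\eta/\gl$ is at most $w-\eta/\gl$.
It therefore satisfies (S1)--(S3), and it is locally constant near $S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Compactness}

Neither (A) nor (B) is used in this subsection. Write $U^\ep=(u^\ep)^*$.
By (G2) and the uniform bound, there is $K_0>0$, independent of $\ep$, such that
\begin{equation}\label{eik}
-\ep^{-1}b\cdot DU^\ep+\nu|DU^\ep|\le K_0\quad\text{in }\gO
\end{equation}
in the viscosity sense. Let $\Lambda_\ep$ be a Lipschitz constant of $b/\ep$.
We call a piecewise $C^1$ curve $Y$ \emph{admissible} if $|\dot Y-b(Y)/\ep|\le\nu$.
We first record two standard forms of the suboptimality principle.

\begin{lem}\label{subopt}
\emph{(i)} If $Y:[0,t]\to\gO$ is admissible, then $U^\ep(Y(0))\le U^\ep(Y(t))+K_0t$.

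\emph{(ii)} Let $y\in\gO$, $\xi\in\R^2$ and $\beta\in\R$.
Suppose that $b(y)=-\ep\xi$, and that $G(x,p)\ge\beta-\xi\cdot p$ for all $p$ and all $x$ near $y$.
Then $\gl U^\ep(y)+\beta\le0$.
\end{lem}

\begin{proof}
(i) The function $k_\delta(s)=\max_x\{U^\ep(x)-\delta^{-1}e^{-2\Lambda_\ep s}|x-Y(s)|^2\}$ is Lipschitz,
and it tends to $U^\ep(Y(s))$ as $\delta\to0+$.
For small $\delta$, every maximum point $x$ lies in $\gO$.
Put $p=2\delta^{-1}e^{-2\Lambda_\ep s}(x-Y(s))$. For a.e.\ $s$, by \eqref{eik},
\[
k_\delta'(s)=\Lambda_\ep|p||x-Y(s)|+p\cdot\dot Y(s)\ge\ep^{-1}b(x)\cdot p-\nu|p|\ge-K_0 .
\]
Integrate in $s$ and let $\delta\to0+$.

(ii) Let $x_\delta$ maximize $U^\ep(x)-|x-y|^2/\delta$.
Then $U^\ep(x_\delta)\ge U^\ep(y)$ and $|x_\delta-y|^2/\delta\to0$.
For small $\delta$, the subsolution inequality gives $\gl U^\ep(x_\delta)+\beta\le2\Lambda_\ep|x_\delta-y|^2/\delta$.
\end{proof}

\begin{lem}\label{exit}
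Let $V$ be an open set, contained in a disc of radius $r$, with $\ol V\subset\gO$. Then, for every $\ep$,
\[
\inf_{\pl V}U^\ep-\frac{2K_0r}{\nu}\le U^\ep\le\sup_{\pl V}U^\ep+\frac{2K_0r}{\nu}\quad\text{in }V .
\]
\end{lem}

\begin{proof}
Fix $x\in V$ and an integer $n\geq 1$. Put $s=2r/(\nu n)$ and $\rho=\nu s/(1+\Lambda_\ep s)$.
For $y\in\R^2$ and $|e|\le\rho$, the curve $t\mapsto X(t/\ep,y)+te/s$ is admissible on $[0,s]$.
Define compact sets by
\[
A_0=\{x\},\qquad A_{k+1}=X(s/\ep,A_k)+\ol{B_\rho(0)} .
\]
The flow preserves area, so the Brunn--Minkowski inequality gives $|A_n|\ge\pi(n\rho)^2$.
Since $n\rho\to2r$ as $n\to\infty$, the set $A_n$ is not contained in $V$ for large $n$.
Thus an admissible curve in $\ol V$ leads from $x$ to $\pl V$ in time at most $2r/\nu$.
The same argument for $-b$, followed by time reversal, gives such a curve from $\pl V$ to $x$.
Apply Lemma \ref{subopt}(i) to both curves.
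\end{proof}

\begin{lem}\label{box}
For every $x_0\in\gO\sm Z$ there are a neighbourhood $Q$ of $x_0$, a non-negative $T\in L^1(\R)$ and $C>0$ such that, for small $\ep$,
\[
|U^\ep(x)-U^\ep(y)|\le C\int_{H(x)}^{H(y)+C\ep}T\,dh\quad\text{for }x,y\in Q\text{ with }H(x)\le H(y).
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the integral curve of $DH/|DH|^2$ through $x_0$, parametrized so that $H(\Sigma(h))=h$.
Choose $\tau>0$ and a compact interval $I$ centred at $H(x_0)$ such that
$\Phi(t,h)=X(t,\Sigma(h))$ is a $C^1$ diffeomorphism of $[-3\tau,3\tau]\times I$ onto a subset of $\gO\sm Z$.

By Lemma \ref{S}(i), $\Sigma(h)$ lies on a loop for a.e.\ $h\in I$.
Let $T(h)\ge6\tau$ be its period, and put $T=0$ outside $I$.
Since $T(h)=T_i(h)$ when $\Sigma(h)\in\gO_i$, formula \eqref{coarea} gives $\int T\,dh\le|\gO|$.

Let $\kappa=\nu/\max|\Phi_h|$.
Inside the box, the curves $s\mapsto\Phi(t+s/\ep,h+\theta s)$ with $|\theta|\le\kappa$ are admissible.
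Let $P\subset I$ be a closed interval of length $\kappa\tau\ep$.
Pick $h'\in P$ such that $\Sigma(h')\in R$ and $T(h')$ is at most the mean of $T$ over $P$.
Any point of $\Phi([-\tau,\tau]\times P)$ can be joined to any other by three admissible arcs.
The first goes inside the box to $\Phi(2\tau,h')$.
The second follows the loop to $\Phi(-2\tau,h')$, and the third goes inside the box to the target.
The total time is at most
\[
3\tau\ep+\ep T(h')+3\tau\ep\le2\ep T(h')\le\frac2{\kappa\tau}\int_PT\,dh .
\]
Let $Q=\Phi([-\tau,\tau]\times I')$, where $I'$ is the middle half of $I$.
Cover $[H(x),H(y)]$ by consecutive intervals $P$ starting at $H(x)$, and apply Lemma \ref{subopt}(i) in both directions.
\end{proof}

\begin{prop}\label{compact}
Every sequence $\ep_k\to0+$ has a subsequence along which $U^\ep$ converges locally uniformly in $\gO$
to a function $v\in\cA$ satisfying \emph{(S1)} and \emph{(S3)}.
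\end{prop}

\begin{proof}
\emph{Convergence away from $Z$.}
By Lemma \ref{box} and the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly in $\gO\sm Z$ to a bounded function $v$.
We work along this subsequence.
Locally, $v$ is an absolutely continuous function of $H$.
Hence $v\in W^{1,1}_{\rm loc}(\gO\sm Z)$, and $v=v_i\circ H$ on $\gO_i\cap\gO$ with $v_i$ continuous.

\emph{Proof of \emph{(S1)}.}
Let $\phi\in C^1$, and let $v_i-\phi$ have a strict local maximum at $h_0\in\inte J_i$.
Suppose that $\gl v_i(h_0)+\ol G_i(h_0,\phi'(h_0))>0$. Lemma \ref{corrector} gives $\psi$ with
\[
\gl v_i(h_0)-b\cdot D\psi+G(x,\phi'(h_0)DH)>0\quad\text{on }c_i(h_0).
\]
The function $U^\ep-\phi\circ H-\ep\psi$ has local maximum points $x_\ep$ that approach $c_i(h_0)$. At these points,
\[
\gl U^\ep-b\cdot D\psi+G(x_\ep,\phi'(H)DH+\ep D\psi)\le0 .
\]
Letting $\ep\to0+$ gives a contradiction.

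\emph{Convergence near $Z$.}
By \eqref{slope} and Lemma \ref{tree}(ii), $v$ extends to an element of $\cA$.
Let $z\in Z$ and let $r$ be small.
By (H2), $z$ lies in a subset of $Z\cap B_r(z)$ that is both open and closed in $Z$.
A thin open neighbourhood $V$ of that subset satisfies $V\subset B_r(z)$ and $\pl V\cap Z=\emptyset$.
Since $U^\ep\to v$ uniformly on $\pl V$, Lemma \ref{exit} gives
\[
\limsup_{\ep\to0+}\sup_V|U^\ep-v|\le\operatorname*{osc}_{B_r(z)}v+\frac{2K_0r}{\nu}.
\]
The right side tends to $0$ with $r$. So the convergence is locally uniform in $\gO$.

\emph{Proof of \emph{(S3)}.}
We argue as in \cite[Section 6]{IK}.
Let $y\in\pl_j\gO$, and put $\rho=|H-H(y)|$ on a closed collar of $\pl_j\gO$ in $\ol\gO$.
On this collar, $b\cdot D\rho=0$ and $|D\rho|\ge c$.
Maximize $U^\ep(x)-|x-y|^2/\delta-n\rho(x)$ over the collar, with $\delta$ small.
If $n$ is large in terms of $\delta$ and $\ep$, the subsolution inequality fails at the maximum point $x$, by (G2).
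So $x\in\pl\gO$ and $U^\ep(y)\le U^\ep(x)\le g^\ep(x)$.
Letting $\delta\to0+$ gives $U^\ep(y)\le g^\ep(y)$.

Now solve $\dot Y=b/\ep-\nu D\rho/|D\rho|$ backwards in time from $y$.
This curve enters $\gO$ and reaches the loop $\{\rho=s\}$, for small $s$, within time $Cs$.
By Lemma \ref{subopt}(i) and upper semicontinuity at $y$,
\[
\inf_{\{\rho=s\}}U^\ep\le g^\ep(y)+K_0Cs .
\]
Let $\ep\to0+$ and then $s\to0+$.
The constant value of $v$ on $\pl_j\gO$ is thus at most $g(y)$, and $y$ was arbitrary.
\end{proof}

\subsection{Identification of the limit}

\begin{lem}\label{S2}
Under \emph{(A)} or \emph{(B)}, every limit $v$ in Proposition \ref{compact} satisfies \emph{(S2)}.
\end{lem}

\begin{proof}
Lemma \ref{solitary} covers the solitary points, and so it settles case (B).
Assume (A). Let $z$ be open, or let $G(z,\cdot)$ be minimal at $0$.
Given $\eta>0$, take $\alpha$ from Lemma \ref{minorant} and put $\xi=\alpha(z)$.
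There are points $y_\ep\to z$ with $b(y_\ep)=-\ep\xi$.
In the first case this follows from openness, and in the second we take $\xi=0$ and $y_\ep=z$.
Lemma \ref{subopt}(ii) gives $\gl U^\ep(y_\ep)+G(z,0)\le\eta$ for small $\ep$.
Hence $\gl v(z)+G(z,0)\le0$.
This inequality now holds on a dense subset of $Z$, and by continuity it holds on $Z$.
\end{proof}

Define the lower semicontinuous functions
\[
v^-(x)=\liminf_{\ep\to0+,\ \ol\gO\ni y\to x}u^\ep(y)\ \text{ on }\ol\gO,\qquad
v_i^-(h)=\min_{c_i(h)}v^-\ \text{ on }J_i ,
\]
where $y=x$ is allowed in the lower limit.

\begin{lem}\label{super}
Let $\phi\in C^1(\R)$, and let $v_i^--\phi$ have a local minimum relative to $J_i$ at $h_0$.
If $c_i(h_0)\subset\pl\gO$, assume also that $v_i^-(h_0)<\min_{c_i(h_0)}g$. Then
\[
\gl v_i^-(h_0)+\ol G_i(h_0,\phi'(h_0))\ge0 .
\]
\end{lem}

\begin{proof}
We may assume that the minimum is strict. If the claim fails, Lemma \ref{corrector} gives $\psi$ with
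\[
\gl v_i^-(h_0)-b\cdot D\psi+G(x,\phi'(h_0)DH)<0\quad\text{on }c_i(h_0).
\]
Minimize $(u^\ep)_*-\phi\circ H-\ep\psi$ over a thin compact neighbourhood of $c_i(h_0)$ in $\ol\gO$.
Along a suitable sequence $\ep\to0+$, the minimum points $x_\ep$ tend to a point of $c_i(h_0)$,
and $(u^\ep)_*(x_\ep)\to v_i^-(h_0)$.
If $x_\ep\in\pl\gO$ and $\ep$ is small, then $(u^\ep)_*(x_\ep)<g^\ep(x_\ep)$.
So the supersolution inequality holds at $x_\ep$ in all cases. Its limit contradicts the choice of $\psi$.
\end{proof}

\begin{prop}\label{lower}
Under \emph{(A)} or \emph{(B)}, every subsolution $w$ of the limiting problem satisfies $w\le v^-$ on $\ol\gO$.
\end{prop}

\begin{proof}
By Proposition \ref{flat}, we may assume that $w$ is locally constant near $S$.
Suppose that $\theta=\max_{\ol\gO}(w-v^-)>0$.

Assume first that the maximum is attained on a loop $c_i(h_0)$.
Then $w_i-v_i^-$ attains its maximum $\theta$ at $h_0$, and $w_i$ is Lipschitz near $h_0$ by \eqref{slope}.
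We double the variables with Soner's shift \cite{So}.
Let $e=\pm1$ point from $h_0$ into $J_i$. Let $(h,k)$ maximize
\[
w_i(h)-v_i^-(k)-\big(\delta^{-1}(h-k)-e\big)^2-(k-h_0)^2
\]
when $h$ and $k$ range over a compact neighbourhood of $h_0$ in $J_i$.
The value at $(h_0+\delta e,h_0)$ is at least $\theta-C\delta$.
It follows that $|h-k|\le C\delta$, and hence that $w_i(h)-v_i^-(k)\le\theta+C\delta$.
So both penalty terms are $O(\delta)$.
As $\delta\to0+$, we therefore have $k\to h_0$, $w_i(h)-v_i^-(k)\to\theta$, and $h=k+\delta(e+o(1))\in\inte J_i$.

The number $q=2\delta^{-1}(\delta^{-1}(h-k)-e)$ is a supergradient of $w_i$ at $h$, so it stays bounded.
If $k$ is an endpoint of $J_i$, then $k=h_0$ and $v_i^-(k)<w_i(k)\le\min_{c_i(k)}g$.
Thus (S1) and Lemma \ref{super} give
\[
\gl w_i(h)+\ol G_i(h,q)\le0\le\gl v_i^-(k)+\ol G_i\big(k,q-2(k-h_0)\big).
\]
In the limit we get $\gl\theta\le0$, a contradiction.

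Hence all maximum points lie in $S$.
By (S2) and Lemmas \ref{S}(ii) and \ref{corrector}, there is $\psi$ with
\[
\gl w-b\cdot D\psi+G(x,0)<\gl\theta\quad\text{on }S .
\]
Let $x_\ep$ minimize $(u^\ep)_*-w-\ep\psi$ over $\ol\gO$.
Along a suitable sequence, $x_\ep\to\bar x$ and $(u^\ep)_*(x_\ep)\to w(\bar x)-\theta$.
Then $\bar x$ maximizes $w-v^-$, so $\bar x\in S$ and $w$ is constant near $\bar x$.
The supersolution inequality at $x_\ep$ gives, in the limit,
\[
\gl(w(\bar x)-\theta)-b(\bar x)\cdot D\psi(\bar x)+G(\bar x,0)\ge0 .
\]
This contradicts the choice of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be any limit given by Proposition \ref{compact}.
It is a subsolution of the limiting problem by Lemma \ref{S2}.
Clearly $v^-\le v$ in $\gO$, and this extends to $\ol\gO$ by lower semicontinuity.
By Proposition \ref{lower}, every subsolution $w$ satisfies $w\le v^-\le v$.
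So $v$ is the largest subsolution $u$, and $v^-=u$.
In particular, $v$ does not depend on the sequence, and $U^\ep\to u$ locally uniformly in $\gO$.
Since $u^\ep\le U^\ep$ and $v^-=u$, the same holds for $u^\ep$.
The remaining assertions follow from (S1), (S3) and Lemma \ref{super}.
\end{proof}

\begin{rem}\label{recover}
If $Z$ is finite, the requirement $w\in W^{1,1}(\gO)$ follows from the other conditions on a subsolution.
Indeed, in a box as in Lemma \ref{box}, $w$ is a continuous function of $H$.
Off the finite set $H(Z)$, this function is locally Lipschitz with derivative bounded by $CT$.
So it is absolutely continuous, and Lemma \ref{tree}(ii) applies.

In \cite{K1,K2}, $G$ is convex and coercive, so (G2) holds, and $Z$ is a single point, so (A) holds.
There the half-relaxed limits are assumed to equal a constant $d_j$ on each $\pl_j\gO$.
This gives $g^\ep\to d_j$, and it turns our conclusion into uniform convergence on $\ol\gO$ with $u=d_j$ on $\pl_j\gO$.

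In \cite{IK}, the only critical point in $\gO$ is tame by Example \ref{ex-old}.
The function $G$ satisfies (G2) and, for some moduli $m_1$ and $m_2$,
\[
|G(x,p)-G(y,p)|\le m_1(|x-y|(1+|p|)),\qquad|G(x,p)-G(x,p')|\le m_2(|p-p'|).
\]
Subdividing paths gives \eqref{growth}. So (B) holds whether or not \eqref{old-G} does.
Condition (S2) is automatic by Lemma \ref{solitary}, and $u$ is the maximal solution considered in \cite{IK}.
\end{rem}

\section{An example without convergence}

We prove Theorem \ref{counter}. In terms of optimal control, the mechanism is as follows.
Near $z$ the control $e_1=(1,0)$ costs nothing.
Along one sequence of values of $\ep$, it balances the drift exactly at a point close to $z$.
Along another, trajectories are swept past $z$ and spend most of their time near $z'$, where every control has a positive cost.

We work on the cylinder $(\R/2\mathbb Z)\times(-2,2)$, with $x_1\in[-1,1]$.
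The map with polar angle $-\pi x_1$ and radius $(2(x_2+2)/\pi)^{1/2}$ embeds it in the plane and preserves area and orientation.
It therefore preserves the form of \eqref{epHJ} and all the required properties.

\subsection{An auxiliary Hamiltonian}

Put $n=2m+1$, $\gamma=2m/(2m+1)$ and $\sigma=1/(2n+1)$, so that $\gamma+2\sigma<1$. Define
\[
\rho_0=\sin^2\frac{\pi x_1}2+x_2^2,\quad \rho_1=\cos^2\frac{\pi x_1}2+x_2^2,\quad
H_0=x_2\,\rho_0^m\rho_1^n,\quad \gO=\{|H_0|<1\}.
\]
Let $b_0$ be the Hamiltonian vector field of $H_0$. Its first component is
\[
B=\pl_{x_2}H_0=\rho_0^m\rho_1^n\big(1+2mx_2^2/\rho_0+2nx_2^2/\rho_1\big).
\]
This is positive except at the two critical points $z=(0,0)$ and $z'=(1,0)$.
So $\gO\subset\{|x_2|<1\}$ is an annulus, and each level curve is a graph over the $x_1$-circle.

Write $d=1-|x_1|$.
Where $|x_1|\le1/2$, the functions $B$ and $H_0/x_2$ are comparable to $|x|^{2m}$.
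Where $d\le1/2$, they are comparable to $(d^2+x_2^2)^n$.
Also $|x_2\,\pl_{x_1}\rho_j|\le\pi\rho_j$. Consequently, on $\ol\gO$,
\begin{equation}\label{B}
\begin{gathered}
|DH_0|\le CB,\qquad B\ge c\big(|x_1|^{2m}+|H_0|^\gamma\big)\ \text{ if }|x_1|\le\tfrac12,\\
B\le C\big(d^{2n}+|H_0|^{1-\sigma}\big)\ \text{ if }d\le\tfrac12 .
\end{gathered}
\end{equation}

Let $0<|h|\le1$ and $0<a\le1/2$.
In one period, the loop $\{H_0=h\}$ spends time at most $Ca|h|^{-\gamma}$ in $\{|x_1|<a\}$.
It spends time at least $c|h|^{2\sigma-1}\ge c|h|^{-\gamma}$ in $\{d\le|h|^\sigma/2\}$.
We can therefore fix $a$ so that every loop spends at most a third of its period in $\{|x_1|<a\}$.
Choose a smooth $f=f(x_1)$ with values in $[0,1]$, equal to $0$ for $|x_1|\le a/2$ and to $1$ for $|x_1|\ge a$. Set
\[
G(x,p)=\max\{|p|-1,\ -p_1-f(x_1)\}.
\]
This function is Lipschitz, convex in $p$, and satisfies (G2).
Moreover $G(x,0)=-f$, and the mean of $f$ on every loop of $b_0$ is at least $2/3$.

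\begin{lem}\label{strict}
Let $\widetilde G\in C(\ol\gO\times\R^2)$ be convex and uniformly Lipschitz in $p$.
Assume that $\widetilde G(x,0)=-f$, and that $\widetilde G=G$ for $x$ near $z$.
Then there are $\varphi^\ep\in C^1(\ol\gO)$ such that, uniformly on $\ol\gO$ as $\ep\to0+$, we have $\varphi^\ep\to0$ and
\begin{equation}\label{goal}
\mathcal L\varphi^\ep:=-\ep^{-1}b_0\cdot D\varphi^\ep+\widetilde G(x,D\varphi^\ep)\le-\tfrac12+o(1).
\end{equation}
\end{lem}

\begin{proof}
We choose a large $\Lambda$, then a small $\delta$, and then let $\ep\to0+$.
Let $\vartheta$ be smooth, with $\vartheta(0)=0$, $0\le\vartheta'\le1/2$, $\vartheta'=1/2$ on $[-1,1]$ and $\vartheta'=0$ outside $[-2,2]$.
Let $\kappa$ be smooth, with $\kappa=0$ on $[0,1/2]$ and $\kappa=1$ on $[1,\infty)$.
On $\{|H_0|\le2\delta\}$, put
\[
s=(H_0^2+\ep^2)^{1/2},\quad\Theta=\ep s^{-\gamma},\quad E=e^{\Lambda(x_1+1)},\quad
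\phi=\kappa(ds^{-\sigma})\,\Theta\,\big(E+\vartheta(x_1/\Theta)\big).
\]
The function $\phi$ vanishes near $x_1=\pm1$, so it is $C^1$ on the cylinder.
Since $\Theta\le\ep^{1-\gamma}$, it tends to $0$ uniformly.
As a function of $H_0$, $\Theta$ satisfies $|\Theta'|\le\Theta/s\le s^{-\gamma}$.

\emph{The region $d\ge s^\sigma$.}
Write $t=x_1/\Theta$ and $A=Bs^{-\gamma}E$. Here
\[
D\phi=(\Lambda\Theta E+\vartheta'(t))\,e_1+\Theta'\,\big(E+\vartheta(t)-t\vartheta'(t)\big)DH_0 .
\]
So $\ep^{-1}b_0\cdot D\phi\ge\Lambda A$.
By \eqref{B}, $|D\phi-\vartheta'(t)e_1|\le CA+o(1)$, with $C$ independent of $\Lambda$ and $\delta$.
If $\vartheta'(t)\neq0$ and $\delta,\ep$ are small, then $x$ is so close to $z$ that $\widetilde G=G$ and $f=0$ there.
Hence $\widetilde G(x,\vartheta'(t)e_1)=-\vartheta'(t)-f$ throughout the region, and
\[
\mathcal L\phi\le-\vartheta'(t)-f-(\Lambda-C)A+o(1).
\]
We have $\vartheta'(t)+f\ge1/2$ unless $\Theta<|x_1|<1/2$.
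In that range we claim that $A\ge c$, with $c$ independent of $\Lambda$, $\delta$ and $\ep$.
If $|H_0|\ge\ep$, then $B\ge c|H_0|^\gamma\ge cs^\gamma$.
If $|H_0|\le\ep$, then $s\le2\ep$ and $B\ge c\Theta^{2m}\ge c\ep^{2m(1-\gamma)}=c\ep^\gamma$.
This proves the claim. So $\mathcal L\phi\le-1/2+o(1)$ in the region if $\Lambda$ is large.

\emph{The region $d\le s^\sigma$.}
For small $\delta$ and $\ep$, we have $d\le1/2$ here, and $\vartheta(x_1/\Theta)$ is constant on each side of $x_1=\pm1$.
By \eqref{B}, $|DH_0|\le CB\le Cs^{1-\sigma}$.
As a function of $(x_1,H_0)$, $\phi$ has partial derivatives bounded by $C_\Lambda\Theta s^{-\sigma}$ and $C_\Lambda\Theta/s$, respectively.
Since $\ep\le s$, it follows that
\[
\ep^{-1}|b_0\cdot D\phi|\le C_\Lambda s^{1-\gamma-2\sigma},\qquad|D\phi|\le C_\Lambda s^{1-\gamma-\sigma}.
\]
Here $s\le3\delta$ and $\widetilde G(x,0)=-1$. So $\mathcal L\phi\le-1/2$ if $\delta$ is small.

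\emph{Gluing.}
The set $\ol\gO\cap\{|H_0|\ge\delta\}$ is a compact union of loops.
Thus $\int f\,d\mu\ge2/3$ for every invariant probability measure $\mu$ on it.
Lemma \ref{corrector} gives $\psi$ with $-b_0\cdot D\psi-f<-1/2$ on this set, and so $\mathcal L(\ep\psi)\le-1/2+o(1)$ there.
Take $\chi\in C_c^\infty((-2\delta,2\delta);[0,1])$ with $\chi=1$ on $[-\delta,\delta]$, and put
\[
\varphi^\ep=\chi(H_0)\,\phi+(1-\chi(H_0))\,\ep\psi .
\]
The additional term $\chi'(H_0)(\phi-\ep\psi)DH_0$ in $D\varphi^\ep$ is $o(1)$ and orthogonal to $b_0$.
The convexity of $\widetilde G$ now gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We reverse the drift at a sparse sequence of points $y_k=(t_k,0)$.
Fix $t_1\in(0,a/4]$ so small that $\ol{B_{2t_1}(z)}\subset\gO$.
The numbers $t_{k+1}\in(0,t_k/2]$ will be chosen inductively.
The discs $V_k=B_{t_k/4}(y_k)$ are disjoint, and $f=0$ on them.
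Fix a smooth function $\omega$ that equals $\pi$ near $0$ and vanishes on $[1/8,\infty)$.
Let $\Psi_k$ rotate each point $x\in V_k$ about $y_k$ by the angle $\omega(|x-y_k|/t_k)$, and let it fix all other points.
This is a smooth diffeomorphism that preserves area and orientation. Put
\[
H_k=H_0\circ\Psi_1\circ\dots\circ\Psi_k,\qquad H=\lim_{k\to\infty}H_k ,
\]
and let $b_k$ and $b$ be the corresponding vector fields.

On $V_k$ we have $H=H_0\circ\Psi_k$ and $|D^j\Psi_k|\le Ct_k^{1-j}$ for $1\le j\le 2m$.
Since $H_0$ vanishes to order $2m+1$ at $z$, it follows that $|D^jH|\le Ct_k^{2m+1-j}$ on $V_k$ for $0\le j\le2m$.
Hence $H\in C^{2m}$, and
\begin{equation}\label{tail}
\|b-b_k\|_\infty\le Ct_{k+1}^{2m},
\end{equation}
where $C$ does not depend on the sequence $(t_k)$.
We have $H=H_0$ near $\pl\gO$.
The only critical points of $H$ are $z$ and $z'$, and both lie on the closed curve $\{H=0\}$.

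\emph{Choice of the $t_k$.}
Suppose that $t_1,\dots,t_k$ have been chosen. Let $\Psi=\Psi_1\circ\dots\circ\Psi_k$, and define
\[
\widetilde G(\Psi(x),p)=G(x,D\Psi(x)^Tp).
\]
The map $\Psi$ is the identity near $z$, and $f\circ\Psi=f$. So Lemma \ref{strict} applies to $\widetilde G$.
Since $\det D\Psi=1$, we have $b_k\cdot D(\varphi\circ\Psi)=(b_0\cdot D\varphi)\circ\Psi$ for every $\varphi\in C^1$.
We thus obtain $\ep_k'\in(0,1/k)$ and $\varphi_k=\varphi^{\ep_k'}\circ\Psi$ such that
\[
|\varphi_k|\le\tfrac1{16},\qquad-\frac{b_k\cdot D\varphi_k}{\ep_k'}+G(x,D\varphi_k)\le-\tfrac38\quad\text{on }\ol\gO .
\]
By \eqref{tail}, we can choose $t_{k+1}$ so small that
$\|b-b_k\|_\infty\|D\varphi_k\|_\infty\le\ep_k'/8$, whatever the later choices are.

\emph{A lower bound along $\ep_k'$.}
Recall that $\gl=1$ and $g^\ep=1$.
The function $w=\varphi_k+3/16$ satisfies $1/8\le w\le1/4$ and
\[
w-\frac{b\cdot Dw}{\ep_k'}+G(x,Dw)\le0\quad\text{on }\ol\gO .
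\]
Suppose that $(u^{\ep_k'})_*-w$ has a negative minimum.
At a minimum point, $(u^{\ep_k'})_*<w<1$, so the supersolution inequality holds there.
This contradicts the last display. Hence $u^{\ep_k'}\ge1/8$ on $\ol\gO$ for all $k$.

\emph{An upper bound along a second sequence.}
Put $\ep_k=B(y_k)$, which is positive and tends to $0$.
We have $b_0(y_k)=\ep_ke_1$ and $D\Psi_k(y_k)=-I$, so $b(y_k)=-\ep_ke_1$.
Near $y_k$ we have $G(x,p)\ge-e_1\cdot p$.
Lemma \ref{subopt}(ii) gives $U^{\ep_k}(y_k)\le0$.
By Proposition \ref{compact}, a subsequence of $U^{\ep_k}$ converges locally uniformly to some $v\in\cA$, and $v(z)\le0$.
The set $\{x\in\gO\mid v(x)<1/8\}$ is therefore a neighbourhood of $[z]$. On this set,
\[
\liminf_{\ep\to0+}u^\ep\le v<\tfrac18\le\limsup_{\ep\to0+}u^\ep .
\]
This proves Theorem \ref{counter}. \qed

\end{document}
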